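\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pv}{\operatorname{p.v.}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Fractional conductivities from boundary data]{The inverse fractional conductivity problem with boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global uniqueness for the fractional conductivity equation from voltages and currents measured on the \emph{boundary}. The equation is posed in its regional form on a bounded Lipschitz set in $\R^n$, with $n\geq2$ and $1/2<s<1$. The Dirichlet-to-Neumann (DN) map on an arbitrarily small boundary patch determines both the body and its bounded measurable conductivity, provided that near one point of the patch the conductivity is either known or of Gevrey class $2$. A single generic smooth voltage suffices. A counterexample shows that the hypothesis near the patch cannot be omitted. For the equation in the whole space, with the conductivity known near the measurements, we replace the usual open measurement set by any closed set of Hausdorff dimension greater than $\max(n-1,n-2s)$, and this threshold is sharp. The proofs use neither Runge approximation nor unique continuation for solutions. Their main ingredient is that solutions concentrate to any polynomial accuracy once the data are restricted to a subspace of small codimension.
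\end{abstract}

\maketitle

\section{Introduction}

This article concerns the inverse problem for the regional fractional conductivity equation
\begin{equation}\label{eq:main}
\begin{aligned}
C_{n,s}\pv\int_\Omega \gamma^{1/2}(x)\gamma^{1/2}(y)\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy&=0&&\text{for }x\in\Omega,\\
u&=f&&\text{on }\partial\Omega .
\end{aligned}
\end{equation}
Here $\Omega\subset\R^n$ is a bounded Lipschitz open set, not necessarily connected, $1/2<s<1$, and $C_{n,s}$ is the normalizing constant of $(-\Delta)^s$. The conductivity belongs to $L^\infty_+(\Omega)$, the set of bounded measurable functions with a positive essential infimum. Put $K(z)=\frac12C_{n,s}|z|^{-n-2s}$. The bilinear form of \eqref{eq:main} is
\begin{equation}\label{eq:form}
B_\gamma(u,v)=\iint_{G\times G}\gamma^{1/2}(x)\gamma^{1/2}(y)(u(x)-u(y))(v(x)-v(y))K(x-y)\,dxdy
\end{equation}
with $G=\Omega$. Each voltage $f\in H^{s-1/2}(\partial\Omega)$ produces a unique solution $u_f\in H^s(\Omega)$. The resulting boundary current is given by the DN map
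\[
\Lambda_\gamma\colon H^{s-1/2}(\partial\Omega)\to H^{1/2-s}(\partial\Omega),\qquad \ip{\Lambda_\gamma f}{g}=B_\gamma(u_f,u_g).
\]
These data are of the same kind as in the classical Calder\'on problem, whose bilinear form is the limit of \eqref{eq:form} as $s\to1$ when $\gamma,u,v$ are smooth.

The choice $G=\R^n$ in \eqref{eq:form} gives the exterior value problem studied by Covi, Railo and Zimmermann \cite{CRZ22}. They proved global uniqueness from measurements in an open subset of $\R^n\setminus\overline\Omega$, and Uhlmann and Zimmermann \cite{UZ26} have extended this to all of $L^\infty_+(\R^n)$. In these results the solutions are known in an open set, where the unique continuation property (UCP) of $(-\Delta)^s$ can be applied. Boundary data provide no such set. We show that global uniqueness holds nevertheless.

We compare two bodies in the following situation.
\begin{itemize}
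\item[(H)] $n\ge2$, $1/2<s<1$, the sets $\Omega_1,\Omega_2\subset\R^n$ are bounded, open and Lipschitz, and $\gamma_j\in L^\infty_+(\Omega_j)$. Moreover, $U$ is an open ball centered on $\partial\Omega_1$ such that $\Omega_1\cap U=\Omega_2\cap U$, and $\Gamma=\partial\Omega_1\cap U$.
\end{itemize}
We write $\Lambda_{\gamma_1}f|_\Gamma=\Lambda_{\gamma_2}f|_\Gamma$ if the two functionals agree on the traces of all functions in $C_c^\infty(U)$. We let $a_j$ be $\gamma_j^{1/2}$ extended by zero to $\R^n$, and
\[
m=a_1-a_2 .
\]
A conductivity is \emph{smooth in $U$} if its restriction to $\Omega_1\cap U$ extends to a function in $C^\infty(U)$. It is \emph{of Gevrey class $2$ in $U$} if such an extension satisfies $|\partial^\alpha\gamma|\le C^{|\alpha|+1}(\alpha!)^2$ for all $\alpha$, with $C$ locally uniform in $U$. This class contains the real-analytic functions and also nontrivial cutoff functions. A smooth function is \emph{flat} at a point if it vanishes there to infinite order.

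Our first result is a theorem of Kohn--Vogelius type. It recovers a nonlocal quantity in addition to the Taylor series of the conductivity.

\begin{theorem}[Boundary determination]\label{thm:boundary}
Assume \emph{(H)}, and let $\gamma_1,\gamma_2$ be smooth in $U$. If $\Lambda_{\gamma_1}f|_\Gamma=\Lambda_{\gamma_2}f|_\Gamma$ for all $f\in C_c^\infty(U)$, then $m\in C^\infty(U)$, and both $m$ and $(-\Delta)^sm$ are flat at every point of $\Gamma$.
\end{theorem}

The same method gives the main result of the article.

\begin{theorem}[Global uniqueness]\label{thm:global}
Assume \emph{(H)} and one of the following conditions:
\begin{enumerate}[(i)]
\item\label{it:known} $\gamma_1=\gamma_2$ a.e. in $\Omega_1\cap U$;
\item\label{it:gevrey} $\gamma_1$ and $\gamma_2$ are of Gevrey class $2$ in $U$;
\item\label{it:ordered} $\gamma_1$ and $\gamma_2$ are smooth in $U$, and $\gamma_1\ge\gamma_2$ in $\Omega_1\cap U$.
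\end{enumerate}
Then $\Lambda_{\gamma_1}f|_\Gamma=\Lambda_{\gamma_2}f|_\Gamma$ for all $f\in C_c^\infty(U)$ if and only if $\Omega_1=\Omega_2$ and $\gamma_1=\gamma_2$ a.e.
\end{theorem}

The ball $U$ may be arbitrarily small. No regularity of the conductivities is required outside $U$, and in case \ref{it:known} none is required anywhere. In particular, bounded measurable conductivities that equal $1$ near the boundary are determined by boundary data in every dimension $n\ge2$. For $s=1$ and $n=3$, a counterexample to exactly this statement is given in the preprint \cite{O26}.

Theorem~\ref{thm:global} is false under (H) alone.

\begin{proposition}[Nonuniqueness]\label{prop:counter}
Let $n\geq2$, $1/2<s<1$ and $\Omega=\{|x|<1\}\cup\{2<|x|<3\}$. There is a nonconstant $\gamma\in L^\infty_+(\Omega)$ whose DN map on the sphere $\{|x|=3\}$ coincides with that of the constant conductivity $1$.
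\end{proposition}

Two further results reduce the data. For a ball $D$, let $C^\infty_{\overline D}$ be the Fr\'echet space of smooth functions on $\R^n$ supported in $\overline D$.

\begin{theorem}[Single measurement]\label{thm:single}
Let $n\ge2$ and $1/2<s<1$. Fix a bounded Lipschitz open set $\Omega_0$, a function $\gamma_0\in L^\infty_+(\Omega_0)$, and concentric balls $D\Subset U$ centered on $\partial\Omega_0$. Consider the pairs $(\Omega,\gamma)$ where $\Omega$ is a bounded Lipschitz open set with $\Omega\cap U=\Omega_0\cap U$ and $\gamma\in L^\infty_+(\Omega)$. Let $\mathcal C$ be either the class of all such pairs with $\gamma=\gamma_0$ in $\Omega\cap U$, or the class of all such pairs with $\gamma$ of Gevrey class $2$ in $U$. Then for every $f$ in a dense $G_\delta$ subset of $C^\infty_{\overline D}$ the map
\[
\mathcal C\ni(\Omega,\gamma)\mapsto\Lambda_\gamma f|_{\partial\Omega\cap D}
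\]
is injective.
\end{theorem}

The last theorem concerns the equation of \cite{CRZ22,UZ26}, in which $G=\R^n$ and $u=f$ is imposed on $\R^n\setminus\Omega$. The set $U\setminus\Omega$, where voltages are applied and currents are measured, may now have measure zero.

\begin{theorem}[Thin measurement sets]\label{thm:thin}
Let $n\ge1$, $0<s<1$ and $G=\R^n$. Let $\Omega$ be a bounded open set and $U$ an open ball such that
\begin{equation}\label{eq:dim}
\dim_H(U\setminus\Omega)>\max(n-1,n-2s).
\end{equation}
Suppose that $\gamma_1,\gamma_2\in L^\infty_+(\R^n)$ agree a.e. in $U$. If $\ip{\Lambda_{\gamma_1}f}{g}=\ip{\Lambda_{\gamma_2}f}{g}$ for all $f,g\in C_c^\infty(U)$, then $\gamma_1=\gamma_2$ a.e. in $\R^n$. For every $n$ and $s$, the assertion becomes false if equality is allowed in \eqref{eq:dim}.
\end{theorem}

\begin{remark}
The restrictions on $n$ and $s$ in (H) are intrinsic. For $s\le1/2$ the space $H^s(\Omega)$ has no boundary traces, and for $n=1$ the DN map is a finite matrix.
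\end{remark}

\begin{remark}[Limitations]
The set in Proposition~\ref{prop:counter} is disconnected, and the data there are partial. We do not know whether uniqueness holds without any hypothesis near $\Gamma$ when $\Omega$ is connected or when the whole boundary is measured. This remains open even for smooth conductivities. We prove no stability estimate.
\end{remark}

\subsection{Motivation and connection to the literature}

\subsubsection{Exterior data}
The fractional Calder\'on problem was introduced by Ghosh, Salo and Uhlmann \cite{GSU20}, and its conductivity formulation by Covi \cite{C20}. In \cite{CRZ22} the conductivity is first determined in the measurement set. The fractional Liouville reduction and Runge approximation then give $m=(-\Delta)^sm=0$ in that set, and the UCP gives $m=0$. The regularity assumptions were lowered in \cite{RZ24} and removed in \cite{UZ26}. We keep the last step of \cite{CRZ22}, in which unique continuation is applied to the coefficient, but we must obtain $(-\Delta)^sm$ in a different way. Harrach and Lin \cite{HL26} reduce the observation set for the fractional Schr\"odinger equation to a point, with inputs that still vary in an open set. In Theorem~\ref{thm:thin} both the inputs and the observations are confined to a thin set.

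\subsubsection{Boundary data}
For $s=1$, boundary determination is due to Kohn and Vogelius \cite{KV84}. Global uniqueness is due to Sylvester and Uhlmann \cite{SU87} for smooth conductivities when $n\ge3$, and to Astala and P\"aiv\"arinta \cite{AP06} for bounded measurable ones when $n=2$. For $\gamma=1$, the operator in \eqref{eq:main} is associated with the censored stable process \cite{BBC03}, and its DN map on Lipschitz domains was studied by Warma \cite{W15}.

Much less is known about nonlocal inverse problems with data on the boundary. Ghosh \cite{Gh20} recovers a potential from boundary responses to exterior sources. The spectral fractional Laplacian is considered in \cite{JKS26}. The closest work is that of Gimperlein and Goffeng \cite{GG26}. For fractional powers of $-\Delta+V$ on smooth domains, they recover the Taylor series of $V$ from the symbol of a boundary DN map, and hence determine analytic potentials. To our knowledge, Theorem~\ref{thm:global} is the first global uniqueness result for a fractional conductivity from boundary data.

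\subsubsection{Single measurements}
One exterior measurement determines a potential in the fractional Schr\"odinger equation \cite{GRSU20}. For $s=1$, one random boundary measurement suffices in finite-dimensional classes \cite{ASS26} and for piecewise polynomial conductivities \cite{Ha26}. Those proofs compare the rank of a difference of DN maps with the dimension of the class. Our classes contain conductivities that are arbitrary outside $U$, and we compare singular values with metric entropy instead.

\subsubsection{Origin of the techniques}
The use of the Dirichlet principle near a boundary point where a difference of coefficients has one sign comes from \cite{KV84}. The alternation of Caccioppoli and Poincar\'e inequalities in Lemma~\ref{lem:concentration} follows Bebendorf and Hackbusch \cite{BH03}; see \cite{KM18} for the fractional Laplacian. Entropy bounds for families of DN maps were introduced by Mandache \cite{M01} to prove instability, and were developed in \cite{KRS21,BCR24}. Lemma~\ref{lem:ucp} is a variant of the inversion argument of M.~Riesz \cite{R38}. Proposition~\ref{prop:counter} uses the invariance behind the exterior counterexamples of Railo and Zimmermann \cite{RZ22}.

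\subsection{Organization of the rest of the article}
Section~\ref{sec:outline} describes the strategy, and Section~\ref{sec:prelim} fixes a setting that covers both $G=\Omega$ and $G=\R^n$. Section~\ref{sec:separation} contains the main estimates. Uniqueness from the DN map is proved in Section~\ref{sec:uniqueness} and from a single measurement in Section~\ref{sec:single}. The counterexamples are in Section~\ref{sec:counter}. The unique continuation lemma is proved in Appendix~\ref{sec:appendix}.

\section{Outline of the proof of Theorem~\ref{thm:global}}\label{sec:outline}

Consider case \ref{it:known}, suppose that $m\ne0$, and write $d=\dist(\cdot,\partial\Omega_1)$.
\begin{enumerate}[(1)]
\item For functions $v$ supported in $U$, the two energies differ by a potential term:
\[
B_{\gamma_1}(v,v)-B_{\gamma_2}(v,v)=2\int a_1Qv^2\,dx,\qquad Q=-\tfrac12(-\Delta)^sm.
\]
The function $Q$ is smooth in $U$ and depends on all of $m$. For $s=1$ the corresponding difference is zero.
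\item The function $Q$ is nowhere flat in $U$. Hence, after exchanging the indices if necessary, $Q\ge cd^\beta$ near some point of $\Gamma$.
\item Near that point we construct a space of voltages of frequency $N$ and dimension about $N^{n-1}$. The potential term of their solutions, cut off near the point, is at least $N^{-q}$ for a fixed $q$.
\item Cutting off a solution costs energy. We show that $O(N^{(n-1)/2})$ linear conditions on the voltage make this cost smaller than any prescribed negative power of $N$. No regularity of $\gamma_1$ is needed.
\item These conditions leave most of the space intact. By the Dirichlet principle, $\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\geq N^{-q}$ on what remains.
\end{enumerate}
In cases \ref{it:gevrey} and \ref{it:ordered} we first show that $m$ is flat on $\Gamma$. If $m$ vanished to a finite order $k\geq1$, the analogue of $Q$ would contain a term $d^{k-2s}$ with a nonzero coefficient. Since $2s$ is not an integer, the smooth contribution from the rest of the body cannot cancel this term.

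\section{Preliminaries}\label{sec:prelim}

\subsection{Conductors, energies and DN maps}
All function spaces are real. A \emph{conductor} is a triple $(G,\Omega,\gamma)$, where $\Omega\subset\R^n$ is bounded and open, $\gamma\in L^\infty_+(G)$, and one of the following holds:
\begin{itemize}
\item[(R)] $G=\Omega$ is Lipschitz, $n\ge2$ and $1/2<s<1$;
\item[(W)] $G=\R^n$, $n\ge1$ and $0<s<1$.
\end{itemize}
We let $a$ be $\gamma^{1/2}$ extended by zero, $d=\dist(\cdot,\partial\Omega)$ and $E_\gamma(u)=B_\gamma(u,u)$. We write $[u]^2$ for the energy when $\gamma=1$, and $\|u\|_{H^s(G)}^2=\|u\|_{L^2(G)}^2+[u]^2$. The norm of $H^s(\R^n)$ is denoted by $\|\cdot\|$. The space $H_0^s$ is the closure of $C_c^\infty(\Omega)$ in $H^s(G)$. For a ball $D$, the space $\widetilde H^s(D)$ is the closure of $C_c^\infty(D)$ in $H^s(\R^n)$.

We use the following standard facts; see \cite{DPV12} and \cite[Sections 1.4 and 1.5]{Gr85}. Bounded Lipschitz functions are multipliers of $H^s(G)$ and of $H^s_0$. There is a bounded linear extension operator $\mathcal E\colon H^s(G)\to H^s(\R^n)$. In case (R), the trace is bounded from $H^t(\Omega)$ to $L^2(\partial\Omega)$ for $t>1/2$, its kernel in $H^s(\Omega)$ is $H^s_0$, and the Sobolev and Hardy inequalities give
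\begin{equation}\label{eq:hardy}
\|u\|_{L^{2n/(n-2s)}(\Omega)}+\|d^{1/2-s}u\|_{L^2(\Omega)}\le C\|u\|_{H^s(\Omega)}.
\end{equation}
Finally, there is a constant $A$ such that
\begin{equation}\label{eq:poincare}
\|u\|_{H^s(G)}\le A[u]\quad\text{for all }u\in H^s_0.
\end{equation}
In case (R) this follows by compactness, since $H^s_0$ contains no nonzero constant. In case (W) it follows by restricting the integral in $[u]^2$ to $\Omega\times(\R^n\setminus\Omega)$.

We call a conductor \emph{$A$-bounded} if $\Omega\subset\{|x|<A\}$, $A^{-1}\le\gamma\le A$, $\|\mathcal E\|\le A$ for some choice of $\mathcal E$, and \eqref{eq:poincare} holds. Every conductor is $A$-bounded for some $A\in\N$.

For $f\in H^s(\R^n)$, let $u_f\in f+H^s_0$ be the unique function with $B_\gamma(u_f,\varphi)=0$ for all $\varphi\in H^s_0$. Then $\|u_f\|_{H^s(G)}\le C_A\|f\|$. The DN map $\ip{\Lambda_\gamma f}{g}=B_\gamma(u_f,u_g)$ is symmetric and satisfies
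\begin{align}
\ip{\Lambda_\gamma f}{g}&=B_\gamma(u_f,w)&&\text{for all }w\in g+H^s_0,\label{eq:dn}\\
E_\gamma(v)&=\ip{\Lambda_\gamma f}{f}+E_\gamma(v-u_f)&&\text{for all }v\in f+H^s_0.\label{eq:dirichlet}
\end{align}
Expanding the integrands gives
\begin{equation}\label{eq:ims}
E_\gamma(\psi u)=B_\gamma(u,\psi^2u)+\iint a(x)a(y)u(x)u(y)(\psi(x)-\psi(y))^2K(x-y)\,dxdy.
\end{equation}
This is valid if $u\in H^s(G)$ and $\psi$ is bounded and Lipschitz, or if $u,\psi\in H^s(G)\cap L^\infty(G)$.

Two conductors of the same type have the \emph{same geometry} in a ball $U$ if $G_1\cap U=G_2\cap U$ and $\Omega_1\cap U=\Omega_2\cap U$. A function on $G_j$ is \emph{compactly supported in $U$} if it vanishes outside a compact subset of $U$. It need not vanish on $\partial\Omega_j$. For such functions, extended by zero, the two spaces $H^s(G_j)$ coincide, and so do the two spaces $H^s_0$. The norms are equivalent, with constants depending only on $n$, $s$ and the distance from the support to $\partial U$.

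\subsection{Admissible measures}
A nonzero finite positive measure $\mu$ with compact support is \emph{admissible with exponent $\alpha$} in either of the following cases. In case (R), it is a restriction of the surface measure of $\partial\Omega$, and $\alpha=n-1$. In case (W), it is supported in $\R^n\setminus\Omega$, $\max(0,n-2s)<\alpha\le n$, and
\begin{equation}\label{eq:frostman}
\mu(B_\rho(x))\le C\rho^\alpha\quad\text{for all }x\in\R^n,\ \rho>0.
\end{equation}
Note that \eqref{eq:frostman} also holds in case (R).

\begin{lemma}\label{lem:trace}
If $\mu$ is admissible, there are $\sigma\in(0,1)$ and $C>0$ such that
\[
\|f\|_{L^2(\mu)}\le C\|v\|_{L^2(G)}^\sigma\|v\|_{H^s(G)}^{1-\sigma}\quad\text{for all }f\in C_c^\infty(\R^n),\ v\in f+H^s_0.
\]
\end{lemma}

\begin{proof}
Fix $(n-\alpha)/2<t<s$. Then $\|u\|_{L^2(\mu)}\le C\|u\|_{H^t(G)}$ for $u\in C_c^\infty(\R^n)$. In case (R) this is the trace theorem. In case (W), the Bessel potential of order $2t$ of $\mu$ is bounded by \eqref{eq:frostman}. Schur's test therefore gives the dual inequality $\|g\mu\|_{H^{-t}}\le C\|g\|_{L^2(\mu)}$. Now interpolate with $\sigma=1-t/s$, take $u=f+\varphi$ with $\varphi\in C_c^\infty(\Omega)$, and let $f+\varphi\to v$.
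\end{proof}

\subsection{Unique continuation from a point}
For a bounded function, $(-\Delta)^sm(x)=2\pv\int(m(x)-m(y))K(x-y)\,dy$ is defined and smooth in any open set where $m$ is smooth.

\begin{lemma}\label{lem:ucp}
Let $0<s<1$, and let $m\in L^\infty(\R^n)$ be smooth near $z$. Suppose that $m$ and $(-\Delta)^sm$ are flat at $z$, and that $m(y)\ge-Ce^{-c/|y-z|}$ near $z$ for some $C,c>0$. Then $m=0$ a.e. in $\R^n$.
\end{lemma}

The proof is given in Appendix~\ref{sec:appendix}.

\section{Energy concentration and separation of DN maps}\label{sec:separation}

\subsection{Concentration on subspaces of small codimension}

\begin{lemma}\label{lem:far}
Let $S\subset\R^n$ be compact, let $\psi$ be a bounded function vanishing near $S$, and let $\delta>0$. For each $0<\eps<1$ there is a closed subspace of $L^2(S)$, of codimension at most $C\eps^{-\delta}$, on which
\[
\|\psi\,(K*g)\|_{L^2(\R^n)}\le C\eps\|g\|_{L^2(S)}.
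\]
The constant $C$ is independent of $\eps$.
\end{lemma}

\begin{proof}
Fix an integer $M\ge n/\delta$ and take a grid of cubes of side $h=c\eps^{1/M}$, with $c$ small compared to $\dist(S,\supp\psi)$. Require that all moments of $g$ of order less than $M$ vanish on each cube. These are at most $Ch^{-n}\le C\eps^{-\delta}$ conditions. Taylor expansion of $K(y-\cdot)$ on each cube gives
\[
|K*g(y)|\le Ch^M\dist(y,S)^{-n-2s-M}\|g\|_{L^1}\quad\text{for }y\in\supp\psi.\qedhere
\]
\end{proof}

\begin{lemma}[Energy concentration]\label{lem:concentration}
Let $(G,\Omega,\gamma)$ be an $A$-bounded conductor, $D$ a ball, $\chi\in C_c^\infty(\R^n)$ equal to $1$ near $\overline D$, and $\delta>0$. For each $0<\eps<1$ there is a closed subspace $Y\subset\widetilde H^s(D)$ of codimension at most $C\eps^{-\delta}$ such that
\[
\|(1-\chi)u_f\|_{H^s(G)}\le C\eps\|f\|\quad\text{for all }f\in Y.
\]
The constant $C$ depends only on $n,s,A,D,\chi$ and $\delta$.
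\end{lemma}

\begin{proof}
Fix an integer $J\ge n/(s\delta)$ and put $h=\eps^{\delta/n}$, so that $h^{sJ}\le\eps$. Choose $\chi_0,\dots,\chi_J=\chi$ in $C_c^\infty(\R^n)$ with $\chi_0=1$ near $\overline D$ and $\chi_{j+1}=1$ near $\supp\chi_j$. Write $u=u_f$ and
\[
w_j=(1-\chi_j)u=(1-\chi_j)(u-f)\in H^s_0.
\]
Fix $j<J$ and let $\psi=1-\chi_{j+1}$. Since $\psi^2u\in H^s_0$, identity \eqref{eq:ims} gives $E_\gamma(w_{j+1})=I(u,u)$, where
\[
I(v,w)=\iint a(x)a(y)v(x)w(y)(\psi(x)-\psi(y))^2K(x-y)\,dxdy.
\]
The form $I$ is bounded on $L^2$, because $\min(1,|z|^2)K(z)$ is integrable. Insert $u=\chi_ju+w_j$. As $\psi=0$ on $\supp\chi_j$, we have $I(\chi_ju,\chi_ju)=0$ and
\begin{equation}\label{eq:cacc}
E_\gamma(w_{j+1})=I(w_j,w_j)+2\int aw_j\psi^2\,\bigl(K*(a\chi_ju)\bigr)\,dy.
\end{equation}

We impose two sets of continuous linear conditions on $f$. First, $a\chi_ju$ must lie in the subspace given by Lemma~\ref{lem:far} for $S=\supp\chi_j$ and $\psi^2$. Second, $\mathcal Ew_j$ must have mean zero on each cube of a grid of side $h$ that meets $\{|x|<A\}$. Together these are at most $C\eps^{-\delta}$ conditions.

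A function $w$ of mean zero on such a cube $P$ satisfies
\[
\int_Pw^2=\frac1{2|P|}\iint_{P\times P}(w(x)-w(y))^2\le Ch^{2s}\iint_{P\times P}(w(x)-w(y))^2K(x-y).
\]
Since $w_j=0$ a.e. in $G\setminus\Omega$, summation gives $\|w_j\|_{L^2(G)}\le Ch^s\|w_j\|_{H^s(G)}$. Hence \eqref{eq:poincare} and \eqref{eq:cacc} yield
\[
\|w_{j+1}\|_{H^s(G)}\le C\|w_j\|_{L^2(G)}+C\eps\|f\|\le Ch^s\|w_j\|_{H^s(G)}+C\eps\|f\|.
\]
Let $Y$ be defined by the conditions for all $j<J$. Starting from $\|w_0\|_{H^s(G)}\le C\|f\|$, we obtain $\|w_J\|_{H^s(G)}\le C(h^{sJ}+\eps)\|f\|$ on $Y$.
\end{proof}

\subsection{Construction of boundary conditions}
Fix $\phi\in C_c^\infty((-1,2)^n)$ with $\phi=1$ on $[0,1]^n$. For $k\in\N$ we use the norm $\|f\|_{H^k}^2=\sum_{|\nu|\le k}\|\partial^\nu f\|_{L^2}^2$ and put $c_k=\|\phi\|_{H^k}/\|\phi\|_{L^2}$. The functions of frequency at most $N$ form the set
\[
\mathcal S_N=\{f\in C_c^\infty(\R^n):\ \|f\|_{H^k}\le c_kN^k\|f\|_{L^2}\text{ for all }k\in\N\}.
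\]

\begin{lemma}[Boundary conditions]\label{lem:data}
Let $\mu$ be admissible with exponent $\alpha$ and supported in an open ball $D$. For all large $N$ there is a linear space $Z_N\subset C_c^\infty(D)\cap\mathcal S_N$ with $\dim Z_N\ge cN^\alpha$ on which $\|f\|_{L^2(\R^n)}\le C\|f\|_{L^2(\mu)}$. The constants $c,C>0$ are independent of $N$.
\end{lemma}

\begin{proof}
At most $CN^n$ of the cubes $P_\nu=N^{-1}(\nu+[0,1)^n)$, $\nu\in\Z^n$, meet $D$. For a small $c_0>0$, those with $\mu(P_\nu)\ge c_0N^{-n}$ therefore carry at least half of the mass of $\mu$. By \eqref{eq:frostman} there are at least $cN^\alpha$ of them. Keep those whose indices lie in the most frequent residue class modulo $3\Z^n$, and let $Z_N$ be the span of the corresponding functions $\phi(N\cdot-\nu)$.

These functions have disjoint supports, which lie in $D$ for large $N$. Scaling gives $Z_N\subset\mathcal S_N$. For $f=\sum b_\nu\phi(N\cdot-\nu)$ we have $\|f\|_{L^2}^2=\|\phi\|_{L^2}^2N^{-n}\sum b_\nu^2$ and $\|f\|_{L^2(\mu)}^2\ge c_0N^{-n}\sum b_\nu^2$.
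\end{proof}

\subsection{Separation of DN maps}
For Theorem~\ref{thm:single} we need a quantitative way of saying that two DN maps differ.

\begin{definition}\label{def:separated}
Two conductors are \emph{separated in a ball $D$, with order $p\in\N$}, if for every integer $j\ge2$ there is a $j$-dimensional linear space $Z\subset C_c^\infty(D)\cap\mathcal S_{j^p}$ such that
\[
|\ip{(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})f}{f}|\ge j^{-p}\|f\|^2\quad\text{for all }f\in Z.
\]
They are \emph{separated in $D$} if this holds for some $p$.
\end{definition}

Separation is symmetric in the two conductors and passes to larger balls.

\begin{proposition}\label{prop:criterion}
Let two conductors have the same geometry in a ball $D$ that contains the support of an admissible measure $\mu$. Let $d=\dist(\cdot,\partial\Omega_1)$, $c_*>0$ and $\beta\ge0$, with $d^\beta$ replaced by $1$ in case \emph{(W)}. Suppose that
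\begin{equation}\label{eq:criterion}
\ip{\Lambda_{\gamma_2}f}{f}\le E_{\gamma_1}(v)-c_*\int_{G_1}d^\beta v^2\,dx
\end{equation}
whenever $f\in C_c^\infty(D)$ and $v\in f+H^s_0$ is compactly supported in $D$. Then the conductors are separated in $D$.
\end{proposition}

\begin{proof}
Choose a ball $D'\Subset D$ containing $\supp\mu$, and $\chi\in C_c^\infty(D)$ equal to $1$ near $\overline{D'}$. Let $Z_N\subset C_c^\infty(D')$ be given by Lemma~\ref{lem:data}. For $f\in Z_N$, let $u_f$ be the solution for the first conductor and put $v=\chi u_f$. Then $v\in f+H^s_0$ and $\|v\|_{H^s(G_1)}\le C\|f\|$. By Lemmas~\ref{lem:data} and \ref{lem:trace},
\[
\|f\|\le CN\|f\|_{L^2(\R^n)}\le CN\|f\|_{L^2(\mu)}\le CN\|v\|_{L^2(G_1)}^\sigma\|f\|^{1-\sigma}.
\]
Thus $\|v\|_{L^2(G_1)}\ge cN^{-1/\sigma}\|f\|$. In case (R), the set $\Omega_1\cap\{d<\tau\}$ has measure at most $C\tau$, so \eqref{eq:hardy} gives
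\[
\int_{\Omega_1\cap\{d<\tau\}}v^2\,dx\le C\tau^{2s/n}\|f\|^2.
\]
This is at most $\frac12\|v\|_{L^2(G_1)}^2$ if $\tau$ is a small multiple of $N^{-n/(s\sigma)}$. In both cases we obtain $q\in\N$ such that, for all large $N$,
\begin{equation}\label{eq:lower}
c_*\int_{G_1}d^\beta v^2\,dx\ge2N^{-q}\|f\|^2\quad\text{for all }f\in Z_N.
\end{equation}

Apply Lemma~\ref{lem:concentration} in $D'$ with $\delta=\alpha/(2q)$ and $\eps=N^{-q}$. The resulting space $Y$ has codimension at most $CN^{\alpha/2}$, so $\dim(Z_N\cap Y)\ge cN^\alpha$ for large $N$. For $f\in Z_N\cap Y$, identity \eqref{eq:dirichlet} gives
\[
E_{\gamma_1}(v)\le\ip{\Lambda_{\gamma_1}f}{f}+CN^{-2q}\|f\|^2.
\]
Together with \eqref{eq:criterion} and \eqref{eq:lower}, this yields
\[
\ip{(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})f}{f}\ge N^{-q}\|f\|^2\quad\text{for all }f\in Z_N\cap Y
\]
when $N$ is large. Taking $N=j^r$ with a sufficiently large fixed integer $r$ proves separation with order $p=rq$.
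\end{proof}

\subsection{A local Liouville reduction}
The next lemma is a local and relative form of the fractional Liouville reduction of \cite{C20}.

\begin{lemma}\label{lem:liouville}
Let two conductors have the same geometry in a ball $U$, and suppose that $a_1=\theta a_2$ in $U$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\theta=1$;
\item the conductors are of type \emph{(R)}, $\gamma_2$ is smooth in $U$, and $\theta\in C^\infty(U)$ is positive and equals $1$ on $\partial\Omega_1\cap U$.
\end{enumerate}
For $x\in G_1\cap U$ define
\begin{equation}\label{eq:Q}
Q(x)=\pv\int_{\R^n}\bigl(a_1(y)-\theta(x)a_2(y)\bigr)K(x-y)\,dy.
\end{equation}
Then every $v\in H^s(G_1)$ compactly supported in $U$ satisfies
\begin{equation}\label{eq:liouville}
E_{\gamma_1}(v)-E_{\gamma_2}(\theta v)=2\int a_1Qv^2\,dx.
\end{equation}
Moreover, let $D\subset U$ be a ball containing the support of an admissible measure, and let $d^\beta$ be as in Proposition~\ref{prop:criterion}. If $Q\ge cd^\beta$ in $G_1\cap D$, or $-Q\ge cd^\beta$ in $G_1\cap D$, for some $c>0$, then the conductors are separated in $D$.
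\end{lemma}

\begin{proof}
Replace $K$ by the integrable kernel $K_\eps=K\mathbf 1_{\{|z|>\eps\}}$. The corresponding energies are
\[
E^\eps_{\gamma_j}(w)=2\int a_jw^2\,(K_\eps*a_j)\,dx-2\int a_jw\,\bigl(K_\eps*(a_jw)\bigr)\,dx.
\]
Since $a_2\theta v=a_1v$, the second terms cancel in $E^\eps_{\gamma_1}(v)-E^\eps_{\gamma_2}(\theta v)$. This proves \eqref{eq:liouville} for $K_\eps$, and it remains to let $\eps\to0$ on the right-hand side.

In case (a), the truncation has no effect on $\supp v$ when $\eps$ is small. In case (b), the bracket in \eqref{eq:Q} equals $a_2(y)(\theta(y)-\theta(x))$ for $y\in U$. Uniformly for $x\in\Omega_1\cap\supp v$, it is $O(\min(1,|x-y|))$. For $|x-y|<cd(x)$ it is also linear in $y-x$ up to an error $O(|x-y|^2)$. The truncated integrals therefore converge and are bounded by $Cd(x)^{1-2s}$. Dominated convergence applies by \eqref{eq:hardy}.

For the last assertion, note that multiplication by $\theta^{\pm1}$ preserves the set of those $v\in f+H^s_0$ which are compactly supported in $U$. In case (b) this is because it preserves traces. If $Q\ge cd^\beta$, then $\ip{\Lambda_{\gamma_2}f}{f}\le E_{\gamma_2}(\theta v)$ and \eqref{eq:liouville} give \eqref{eq:criterion}.

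Suppose that $-Q\ge cd^\beta$. In case (R), first shrink $D$ around a boundary point so that the distances to $\partial\Omega_1$ and $\partial\Omega_2$ agree in $D$. Then \eqref{eq:liouville}, applied to $v/\theta$, gives \eqref{eq:criterion} with the indices exchanged.
\end{proof}

\section{Boundary determination and global uniqueness}\label{sec:uniqueness}

\subsection{Functions with a sign near the boundary}
Assume (H), and write $\Omega=\Omega_1$. After a rigid motion, any point $z\in\Gamma$ has a cylindrical neighborhood, compactly contained in $U$, in which
\[
\Omega=\{\varrho>0\},\qquad\varrho(x)=x_n-h(x'),
\]
with $h$ Lipschitz and $\varrho$ comparable to $d$ in $\Omega$. We call a function $Q$ on $\Omega\cap U$ \emph{definite} if there are a ball $D\subset U$ centered on $\Gamma$, constants $c>0$ and $\beta\ge0$, and a fixed sign, such that $\pm Q\ge cd^\beta$ in $\Omega\cap D$. By Lemma~\ref{lem:liouville}, the conductors are separated in $U$ whenever that lemma applies and the function \eqref{eq:Q} is definite.

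\begin{lemma}\label{lem:sign}
In the coordinates above, the following assertions hold.
\begin{enumerate}[(a)]
\item Suppose that $Q(x)=\sum_{j=0}^JQ_j(x')\varrho^j+o(\varrho^J)$ as $\varrho\to0^+$, locally uniformly in $x'$, with continuous $Q_j$ that do not all vanish identically. Then $Q$ is definite.
\item If $V\in C^\infty(U)$ is not flat at $z$, then some derivative $\partial_n^jV$, $j\geq0$, does not vanish identically on the graph of $h$. Consequently, if $Q=V+O(d^M)$ near $z$ for every $M$, then $Q$ is definite.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the least $j$ with $Q_j\not\equiv0$ and a point where $Q_j\ne0$. Near the corresponding boundary point, $Q/\varrho^j$ has one sign and is bounded away from zero.

For (b), suppose that all $\partial_n^jV$ vanish on the graph. Taylor's formula on vertical lines gives $V=O(|x-z|^M)$ in $\Omega$ for every $M$. Since $\Omega$ contains a truncated open cone with vertex $z$, all Taylor polynomials of $V$ at $z$ vanish, a contradiction. The last assertion follows from (a).
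\end{proof}

\subsection{Boundary determination}
The following proposition implies Theorem~\ref{thm:boundary}.

\begin{proposition}\label{prop:boundary}
Assume \emph{(H)}, let $\gamma_1,\gamma_2$ be smooth in $U$, and suppose that the conductors are not separated in $U$. Then $m\in C^\infty(U)$, and $m$ and $(-\Delta)^sm$ are flat on $\Gamma$.
\end{proposition}

\begin{proof}
The assertion is local, so we may replace $U$ by a small ball centered at an arbitrary point of $\Gamma$. Then $a_j|_{\Omega\cap U}$ extends to a positive function $\tilde a_j\in C^\infty(U)$. Put $\theta=\tilde a_1/\tilde a_2$ and $\omega=\theta-1$.

\emph{Step 1: $\omega=0$ on $\Gamma$.}
Suppose that $\tilde a_1(z)>\tilde a_2(z)$ for some $z\in\Gamma$; the opposite case is symmetric. Fix $B_r(z)\subset U$ such that $a_1\ge a_2+c$ in $\Omega\cap B_r(z)$. Let $v$ be compactly supported in $B_\rho(z)$, with $\rho<r/2$. In the double integral for $E_{\gamma_1}(v)-E_{\gamma_2}(v)$, the pairs with a point outside $B_r(z)$ contribute at least $-C\|v\|_{L^2}^2$. The remaining integrand is nonnegative. Keeping only the pairs with $x\in B_\rho(z)$ and $y\in B_{2\rho}(z)\setminus B_\rho(z)$, and using the cone property, we get
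\[
E_{\gamma_1}(v)-E_{\gamma_2}(v)\ge(c\rho^{-2s}-C)\|v\|_{L^2(\Omega)}^2.
\]
For small $\rho$ this gives \eqref{eq:criterion} with $\beta=0$. The conductors are then separated, a contradiction.

Lemma~\ref{lem:liouville} now applies. It follows that the function $Q$ in \eqref{eq:Q} is not definite.

\emph{Step 2: $\omega$ is flat on $\Gamma$.}
Suppose not, and choose graph coordinates at a point where flatness fails. By Lemma~\ref{lem:sign}(b), there is a least $k$ such that $\partial_n^k\omega$ does not vanish identically on the graph. Step 1 gives $k\ge1$. Let $z$ be a point of the graph with $\partial_n^k\omega(z)\ne0$. Since $\partial_n^{k-1}\omega$ vanishes on the graph, the implicit function theorem shows that $\Gamma$ is smooth near $z$. Also, $\omega$ vanishes on $\Gamma$ exactly to order $k$ near $z$. After another rigid motion we may therefore assume that $z=0$, that $h$ is smooth with $\nabla h(0)=0$, and that near $0$
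\[
\omega=b\varrho^k,\qquad b\text{ smooth},\quad b(0)\ne0.
\]

Let $\zeta$ be a cutoff supported in this neighborhood and equal to $1$ near $0$, and put $g=\zeta\tilde a_2$. For $x\in\Omega$ near $0$ we have
\[
\begin{split}
Q(x)={}&\int(1-\zeta(y))\bigl(a_1(y)-\theta(x)a_2(y)\bigr)K(x-y)\,dy\\
&+\tfrac12\bigl(\omega(-\Delta)^sg-(-\Delta)^s(g\omega)\bigr)(x)+T(x),
\end{split}
\]
where
\[
T(x)=\int_{\R^n\setminus\Omega}g(y)\bigl(\omega(x)-\omega(y)\bigr)K(x-y)\,dy.
\]
The first two terms are smooth in a full neighborhood of $0$.

We compute the leading behavior of $\partial_n^{k-1}T$. For $x\in\Omega$ near $0$ and $y\in\supp g\setminus\Omega$, we have $\varrho(x)+|\varrho(y)|\le C|x-y|$. Hence
\[
\bigl|\partial_{x_n}^{k-1}\bigl[(\omega(x)-\omega(y))K(x-y)\bigr]\bigr|\le C|x-y|^{1-n-2s}.
\]
Write $t=\varrho(x)$ and $\bar x=x-te_n\in\Gamma$, and substitute $y=\bar x+t\eta$ in the integral for $t^{2s-1}\partial_n^{k-1}T(x)$. The new integrand is supported in $\{|\eta-e_n|\ge c\}$ and is bounded by $C|\eta-e_n|^{1-n-2s}$. This majorant is integrable because $2s>1$.

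As $x\to0$, the rescaled complement of $\Omega$ tends to $\{\eta_n<0\}$, and $t^{-k}\omega(\bar x+t\xi)\to b(0)\xi_n^k$ in $C^\infty_{\mathrm{loc}}$. We use dominated convergence and $\int K(\eta',\tau)\,d\eta'=c'\tau^{-1-2s}$, where $c'>0$. It follows that
\[
t^{2s-1}\partial_n^{k-1}T(x)\to c'g(0)b(0)\kappa\quad\text{as }\Omega\ni x\to0,
\]
where
\[
\begin{split}
\kappa&=\int_0^\infty\partial_\tau^{k-1}\left[\frac{\tau^k-(-r)^k}{(\tau+r)^{1+2s}}\right]_{\tau=1}dr\\
&=\frac1{2s}\prod_{i=2}^k(i-2s)+\prod_{i=1}^{k-1}(i+2s)\int_0^\infty\frac{r^k}{(1+r)^{k+2s}}\,dr>0.
\end{split}
\]
Thus, for a fixed sign, $\pm\partial_n^{k-1}Q$ is comparable to $\varrho^{1-2s}$ in $\Omega$ near $0$.

If $k=1$, this shows that $Q$ is definite. Let $k\ge2$. Since $t^{1-2s}$ is integrable at $0$, the derivatives $\partial_n^jQ$ with $j\le k-2$ extend continuously to $\Gamma$ near $0$. Taylor's formula with integral remainder gives
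\[
Q(x)=\sum_{j=0}^{k-2}Q_j(x')\varrho^j+R(x),\qquad c\varrho^{k-2s}\le\pm R\le C\varrho^{k-2s},
\]
with continuous $Q_j$. If all $Q_j$ vanish identically, then $Q=R$ is definite. Otherwise $Q$ is definite by Lemma~\ref{lem:sign}(a), because $k-2s>k-2$. Every case contradicts the conclusion of Step 1.

\emph{Step 3: $(-\Delta)^sm$ is flat on $\Gamma$.}
By Step 2, the function $m=\omega\tilde a_2\mathbf 1_\Omega$ is smooth in $U$ and flat on $\Gamma$. For $x\in\Omega\cap U$ we have
\[
a_1(y)-\theta(x)a_2(y)=m(y)-m(x)+\omega(x)(a_2(x)-a_2(y)),
\]
and therefore
\[
Q=-\tfrac12(-\Delta)^sm+\tfrac12\omega(-\Delta)^sa_2.
\]
Locally near $\Gamma$ we have $(-\Delta)^sa_2=O(d^{-2s})$, so the last term is $O(d^M)$ for every $M$. Since $Q$ is not definite, Lemma~\ref{lem:sign}(b) shows that $(-\Delta)^sm$ is flat on $\Gamma$.
\end{proof}

\subsection{Proofs of the uniqueness results}
Theorem~\ref{thm:global} is an immediate consequence of the next proposition.

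\begin{proposition}\label{prop:global}
Assume \emph{(H)} and one of the conditions \ref{it:known}--\ref{it:ordered} of Theorem~\ref{thm:global}. If $(\Omega_1,\gamma_1)\ne(\Omega_2,\gamma_2)$, then the conductors are separated in $U$.
\end{proposition}

\begin{proof}
Suppose that they are not separated, and let $z$ be the center of $U$. We verify the hypotheses of Lemma~\ref{lem:ucp}.

In case \ref{it:known} we have $m=0$ in $U$. Lemma~\ref{lem:liouville} applies with $\theta=1$ and $Q=-\frac12(-\Delta)^sm\in C^\infty(U)$. Hence $Q$ is not definite, and it is flat at $z$ by Lemma~\ref{lem:sign}(b).

In the other two cases, $m$ and $(-\Delta)^sm$ are flat at $z$ by Proposition~\ref{prop:boundary}. In case \ref{it:ordered} we also have $m\ge0$ in $U$. In case \ref{it:gevrey}, the difference of the Gevrey extensions is flat at $z$. Taylor's formula gives $|m(y)|\le C^{k+1}k!\,|y-z|^k$ near $z$ for all $k$. Optimizing in $k$ gives $|m(y)|\le Ce^{-c/|y-z|}$.

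Lemma~\ref{lem:ucp} now yields $a_1=a_2$ a.e. in $\R^n$. Since $\Omega_j$ is Lipschitz, it is the interior of the essential support of $a_j$. Thus $\Omega_1=\Omega_2$ and $\gamma_1=\gamma_2$.
\end{proof}

\begin{proof}[Proof of the uniqueness assertion in Theorem~\ref{thm:thin}]
Suppose that $m=\gamma_1^{1/2}-\gamma_2^{1/2}$ is not zero. It vanishes in $U$, so Lemma~\ref{lem:liouville} applies with $\theta=1$ and $Q=-\frac12(-\Delta)^sm$. By Lemma~\ref{lem:ucp}, every zero of $Q$ in $U$ has finite order. The zero set is therefore contained in the countably many smooth hypersurfaces $\{\partial^\nu Q=0,\ \nabla\partial^\nu Q\ne0\}$, and has Hausdorff dimension at most $n-1$.

By \eqref{eq:dim}, the Borel set $(U\setminus\Omega)\cap\{Q\ne0\}$ has dimension greater than $\max(0,n-2s)$. Frostman's lemma \cite[Theorem 8.8]{Ma95} provides an admissible measure supported in it. Choose a ball $D\subset U$, centered at a point of the support, on which $Q$ has one sign and is bounded away from zero. The restriction of the measure to a smaller concentric ball is still admissible. By Lemma~\ref{lem:liouville} the conductors are separated in $D$, which contradicts the equality of the data.
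\end{proof}

\section{Uniqueness from a single measurement}\label{sec:single}

\subsection{Entropy of families of DN maps}
A subset of a normed space has \emph{small entropy} if, for every $\delta>0$ and $0<\eps<1$, it can be covered by $\exp(C_\delta\eps^{-\delta})$ sets of diameter at most $\eps$. A family of functions on a closed ball that is bounded in every $C^k$ has small entropy in the uniform norm. Indeed, a bounded subset of $C^k$ can be covered by $\exp(C\eps^{-n/k})$ such sets \cite{KT59}.

In this section we identify the restriction of the form $\Lambda_\gamma$ to $\mathcal H=\widetilde H^s(D)$ with a bounded self-adjoint operator on $\mathcal H$.

\begin{lemma}\label{lem:entropy}
Let $D\Subset U$ be balls, and let $\mathcal F$ be a family of $A$-bounded conductors with the same geometry in $U$. If the restrictions $\gamma|_{G\cap U}$ have small entropy in $L^\infty$, then the operators $\Lambda_\gamma$ have small entropy in the operator norm of $\mathcal H$.
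\end{lemma}

\begin{proof}
Fix $\delta$ and $\eps$. Divide $\mathcal F$ into $\exp(C\eps^{-\delta})$ groups within which the restrictions to $U$ differ by at most $\eps$. In each group, replace all these restrictions by that of one member. The conductors remain $A$-bounded, and their energies change by factors $1+O(\eps)$. By \eqref{eq:dirichlet}, the operators change by $O(\eps)$. We may thus assume that $a|_U$ is fixed within each group.

Choose $\chi,\eta\in C_c^\infty(U)$ with $\chi=1$ near $\overline D$ and $\eta=1$ near $\supp\chi$. The functions $V_\gamma=K*(a\mathbf 1_{\R^n\setminus U})$ are uniformly bounded in every $C^k$ on compact subsets of $U$. Divide each group into $\exp(C\eps^{-\delta})$ subgroups within which they differ by at most $\eps$ on $\supp\chi$.

Fix a member $(G,\Omega,\gamma)$ of a subgroup. By Lemmas~\ref{lem:far} and \ref{lem:concentration}, there is a closed subspace $Y\subset\mathcal H$ of codimension at most $C\eps^{-\delta}$ such that, for $f\in Y$, the function $v=\chi u_f$ satisfies
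\[
\|v-u_f\|_{H^s(G)}+\|(1-\eta)(K*(av))\|_{L^2}\le C\eps\|f\|.
\]
Let $(G',\Omega',\gamma')$ be another member of the subgroup, and let $w$ be its solution with datum $g\in\mathcal H$. Split $w=\eta w+(1-\eta)w$. By \eqref{eq:dn} and the polarized form of \eqref{eq:liouville},
\[
\begin{split}
\ip{\Lambda_{\gamma'}g}{f}=B_{\gamma'}(v,w)={}&B_\gamma(v,\eta w)+2\int a(V_{\gamma'}-V_\gamma)vw\,dx\\
&-2\int a'(1-\eta)w\,\bigl(K*(av)\bigr)\,dx.
\end{split}
\]
Also $B_\gamma(u_f,\eta w)=\ip{\Lambda_\gamma f}{g}$ by \eqref{eq:dn}. Hence $T=\Lambda_{\gamma'}-\Lambda_\gamma$ satisfies $|\ip{Tf}{g}|\le C\eps\|f\|\|g\|$ for all $f\in Y$ and $g\in\mathcal H$.

Since $T$ is self-adjoint, it lies within $C\eps$ of its compression to $Y^\perp$. The space $Y$ does not depend on the second member. The compressions thus lie in a ball of radius $C$ in one normed space of dimension at most $C\eps^{-2\delta}$. This ball is covered by $\exp(C\eps^{-2\delta}\log(2/\eps))$ sets of diameter $\eps$. As $\delta$ was arbitrary, the lemma follows.
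\end{proof}

\subsection{Proof of Theorem~\ref{thm:single}}
Fix a ball $U'$ with $D\Subset U'\Subset U$. For $A\in\N$, let $\mathcal C_A$ consist of the $A$-bounded members of $\mathcal C$. In the Gevrey case we also require that the Gevrey estimates hold on $\overline{U'}$ with constant $A$. The sets $\mathcal C_A$ increase to $\mathcal C$, and Lemma~\ref{lem:entropy} applies to each of them in $U'$.

Let $\mathcal T_{A,p}$ be the set of differences $\Lambda_{\gamma_1}-\Lambda_{\gamma_2}$ of members of $\mathcal C_A$ that are separated in $D$ with order $p$. It is bounded and has small entropy. By Proposition~\ref{prop:global}, applied in $D$, the difference for any two distinct members of $\mathcal C$ belongs to some $\mathcal T_{A,p}$. The set
\[
\mathcal O_{A,p}=\Bigl\{f\in\mathcal H:\ \inf_{T\in\mathcal T_{A,p}}\|Tf\|>0\Bigr\}
\]
is open in $\mathcal H$. By Baire's theorem, it suffices to prove that it meets $C^\infty_{\overline D}$ in a dense subset.

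Fix $f_0\in C^\infty_{\overline D}$, an integer $\ell\ge1$ and $r>0$. Put $k=\ell+n$, so that the embedding of $H^k_0(D)$ into $H^\ell_0(D)$ is Hilbert--Schmidt. Let $(e_i)$ be an orthonormal basis of $H_0^k(D)$, let $\xi_i$ be independent standard Gaussian variables, and set $g=\tau\sum\xi_ie_i$. The series converges almost surely in $H^\ell_0(D)$. Choose $\tau>0$ so small that $\mathbb P(\|g\|_{H^\ell}<r)>1/2$.

Let $T\in\mathcal T_{A,p}$ and $j\geq2$. On the $j$-dimensional space of Definition~\ref{def:separated} we have
\[
\|Tf\|\ge j^{-p}\|f\|\ge c_k^{-1}j^{-q}\|f\|_{H^k},\qquad q=p(k+1).
\]
The singular values of the compact operator $T\colon H^k_0(D)\to\mathcal H$ therefore satisfy $\sigma_j\ge c_k^{-1}j^{-q}$. The coordinates of $Tg$ along the left singular vectors are independent Gaussian variables with standard deviations $\tau\sigma_i$. Using the first $j$ of them gives
\[
\mathbb P(\|T(f_0+g)\|\le\eps)\le(c_kj^q\eps/\tau)^j.
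\]
For small $\eps$, take the largest $j$ for which the base is at most $1/2$. The probability is then at most $\exp(-c\eps^{-1/q})$, uniformly in $T$.

Choose an $\eps$-net in $\mathcal T_{A,p}$ with at most $\exp(C\eps^{-1/(2q)})$ elements. If $\|g\|_{H^\ell}<r$ and $f_0+g\notin\mathcal O_{A,p}$, then $\|T(f_0+g)\|\le C\eps$ for some $T$ in the net. This event has probability at most
\[
\exp\bigl(C\eps^{-1/(2q)}-c\eps^{-1/q}\bigr),
\]
which tends to $0$ with $\eps$. Thus $\mathcal O_{A,p}$ meets the open ball of radius $r$ about $f_0$ in $H^\ell_0(D)$. The intersection is open in $H^\ell_0(D)$, so it contains a function in $C_c^\infty(D)$. Since $\ell$ and $r$ were arbitrary, this proves density.\qed

\section{Counterexamples}\label{sec:counter}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $\Gamma=\{|x|=3\}$, and denote the constant conductivity by $\mathbf 1$. Consider the voltages $g$ that vanish on $\Gamma$ and are constant on each of the spheres $\{|x|=1\}$ and $\{|x|=2\}$. They form a two-dimensional space. The distribution $\Lambda_{\mathbf 1}g|_\Gamma$ is rotation invariant, and hence constant. We can therefore choose $g\ne0$ with $\Lambda_{\mathbf 1}g|_\Gamma=0$.

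Truncation does not increase energies, so solutions with bounded boundary values are bounded. For small $\eps>0$, the function $\theta=1+\eps u_g$ thus belongs to $H^s(\Omega)\cap L^\infty_+(\Omega)$. It is nonconstant and has trace $1$ on $\Gamma$. Put $\gamma=\theta^2$.

Let $f\in C^\infty(\Gamma)$, extended by zero to $\partial\Omega$. The space $H^s(\Omega)\cap L^\infty(\Omega)$ is an algebra containing $\theta^{\pm1}$, and the trace is multiplicative on it. Hence $u\mapsto\theta u$ is a bijection of its elements with trace $f$. For such $u$, identity \eqref{eq:ims} gives
\[
E_{\mathbf 1}(\theta u)=B_{\mathbf 1}(\theta,u^2\theta)+E_\gamma(u)=\eps\ip{\Lambda_{\mathbf 1}g}{f^2}+E_\gamma(u)=E_\gamma(u).
\]
Minimizing over $u$ gives $\ip{\Lambda_\gamma f}{f}=\ip{\Lambda_{\mathbf 1}f}{f}$. Polarization completes the proof.
\end{proof}

\begin{proof}[Proof of the sharpness assertion in Theorem~\ref{thm:thin}]
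We take $U=B_1(0)$ and $\Omega=B_2(0)\setminus\Sigma$ for a compact set $\Sigma$.

If $s\ge1/2$, let $\Sigma=\overline U\cap\{x_n=0\}$, and let $R$ be the reflection in $\{x_n=0\}$. Choose $\gamma_1$ equal to $1$ in $U$ such that $\gamma_2=\gamma_1\circ R$ differs from $\gamma_1$. For $f\in C_c^\infty(U)$, the function $f-f\circ R$ vanishes on the hyperplane, so it belongs to $H^1_0(\Omega)\subset H^s_0$. Therefore
\[
\ip{\Lambda_{\gamma_2}f}{f}=\ip{\Lambda_{\gamma_1}(f\circ R)}{f\circ R}=\ip{\Lambda_{\gamma_1}f}{f}.
\]

If $s<1/2$, let $\Sigma\subset U$ be a self-similar Cantor set with positive and finite $(n-2s)$-dimensional Hausdorff measure. Such a set has zero $H^s$ capacity \cite[Theorem 5.1.9]{AH96}. By truncation and mollification, there are $\varphi_j\in C_c^\infty(\R^n)$ equal to $1$ near $\Sigma$ with $\|\varphi_j\|\to0$. Every $f\in C_c^\infty(U)$ is the limit of $(1-\varphi_j)f\in C_c^\infty(\Omega)$. Thus $f\in H^s_0$, and $\Lambda_\gamma f=0$ for every $\gamma$.
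\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:ucp}}\label{sec:appendix}

Let $z=0$, and let $\zeta\in C_c^\infty(\R^n)$ equal $1$ near $0$. Since $m$ is flat at $0$, we have $\zeta(\cdot/\eps)m\to0$ in every $C^k$ as $\eps\to0$. Differentiate $(-\Delta)^s((1-\zeta(\cdot/\eps))m)$ at the origin and let $\eps\to0$. The flatness of $(-\Delta)^sm$ gives
\begin{equation}\label{eq:moments}
\int m(y)\,P(\partial)K(y)\,dy=0\quad\text{for every polynomial }P.
\end{equation}

Let $P$ be homogeneous of degree $k$. Induction on $k$ shows that
\[
P(\partial)K(y)=K(y)P^\sharp(y/|y|^2),
\]
where $P^\sharp$ is a homogeneous polynomial of degree $k$. We claim that the linear map $P\mapsto P^\sharp$ is injective. Suppose that $P^\sharp=0$, and take $\varphi\in C_c^\infty(\R^n)$ with $\hat\varphi(0)\ne0$. Then $P(\partial)(-\Delta)^s\varphi$ vanishes outside $\supp\varphi$. Its Fourier transform is smooth, so $|\xi|^{2s}P(\xi)$ is smooth near $0$. Since $t^k|t|^{2s}$ is not smooth on $\R$, restriction to lines gives $P=0$. This proves the claim, and the map is therefore also surjective.

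Let $\nu_\pm$ be the images of the measures $m_\pm K\,dy$ under the inversion $y\mapsto y/|y|^2$, where $m_\pm=\max(\pm m,0)$. All their moments are finite, because $m$ is bounded and flat at $0$. By \eqref{eq:moments} and surjectivity, $\nu_+$ and $\nu_-$ have the same moments.

The lower bound on $m$ gives $\int\cosh(c|\xi|/2)\,d\nu_-<\infty$. The integrand is a power series in $|\xi|^2$ with positive coefficients, so its integral against $\nu_+$ has the same finite value. The Fourier transforms of $\nu_\pm$ are thus real-analytic on $\R^n$, and they have the same Taylor series at the origin. Hence $\nu_+=\nu_-$, that is, $m=0$ a.e.\qed

\end{document}
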